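\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defns}[thm]{\bf Definitions}
\newtheorem{rems}[thm]{\bf Remarks}
\newtheorem{exmp}[thm]{\bf Example}
\def\proof{{\parindent0pt {\bf Proof.\ }}}
\newcommand{\cqfd}{\hspace{1cm}\rule{2mm}{2mm}\medbreak\par}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\Ker{{\rm Ker}}
\def\silp{{\rm silp}}
\def\spli{{\rm spli}}
\def\op{{\rm op}}
\newcommand{\Z}{\mathbb{Z}}

\title{Gorenstein projective and Gorenstein flat modules over semiprimary rings with radical cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\large\bf Abstract.} We prove that Gorenstein projective and Gorenstein flat modules coincide over every semiprimary ring whose quotient by its second left socle is right Artinian. This includes all semiprimary rings with radical cube zero. There is no restriction on the cardinality of the ring or of the module, and no assumption beyond ZFC. For such a ring we also prove that, if it is isomorphic to its opposite, then the invariants $\silp$ and $\spli$ of Gedrich and Gruenberg are equal. The case of an arbitrary semiprimary ring is not settled here.

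\section{Introduction}

In what follows, $R$ is an associative ring with identity and $J$ is its Jacobson radical. Modules are unital left modules unless a side is specified, and $N^{(X)}$ is the direct sum of copies of $N$ indexed by a set $X$. The ring $R$ is semiprimary if $J$ is nilpotent and $R/J$ is semisimple. In that case the two-sided ideals
$$S_1=\{r\in R\mid Jr=0\}\qquad\mbox{and}\qquad S_2=\{r\in R\mid J^2r=0\}$$
are the first and the second left socle of $R$.\bigskip

Gorenstein projective and Gorenstein flat modules go back to Enochs, Jenda, and Torrecillas \cite{EJ,EJT}. We recall them together with their periodic versions, which are due to Bennis and Mahdou \cite{BM}.

\begin{defns}\mbox{}
\begin{enumerate}
\item A module is Gorenstein projective if it is a module of cycles of an exact complex $\mathbf P$ of projective modules such that $\Hom_R(\mathbf P,Q)$ is exact for all projective modules $Q$.
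\item A module is Gorenstein flat if it is a module of cycles of an exact complex $\mathbf F$ of flat modules such that $I\otimes_R\mathbf F$ is exact for all injective right modules $I$.
\item In either case one adds the word ``strongly'' when the complex can be chosen with a single repeated term and a single repeated differential.
\end{enumerate}
\end{defns}

Holm \cite{H} asked whether every Gorenstein projective module is Gorenstein flat. He proved that this is so over right coherent rings of finite left finitistic projective dimension \cite[Proposition 3.4]{H}, and hence over right Artinian rings. C.~Zhang \cite{Z} has recently given a negative answer over a commutative coherent ring, so the problem is now to find the rings over which the answer is positive.

The closest work to ours is that of X.~Zhang and Dai \cite{ZD}. They give a positive answer over Noetherian PI rings. Over an arbitrary ring, they give one for the modules having a projective resolution in which each term has fewer than $\aleph_\omega$ generators. They also show that this bound is sharp, even for Noetherian rings. Their cardinal bound rests on the following result.

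\begin{thm}[\cite{ZD}, Theorem 2.6]\label{ZDthm}
Let $n\geq1$ and $m\geq0$ be integers, and let $M$ have a free resolution whose term of degree $n+1$ has rank at most $\aleph_m$. If $\Ext^n_R(M,R)=0$ and $\Ext^{n+j}_R(M,R^{(\aleph_m)})=0$ for $1\leq j\leq m+1$, then $\Tor_n^R(I,M)=0$ for every injective right module $I$.
\end{thm}

Here the number of $\Ext$ groups grows with the cardinal, and nothing is asserted from $\aleph_\omega$ on. Our main result removes the cardinal altogether for a class of rings which need be neither Noetherian nor coherent. Consider the condition
$$(\ast)\qquad R \mbox{ is semiprimary and } R/S_2 \mbox{ is right Artinian.}$$
Right Artinian rings satisfy $(\ast)$. So does every semiprimary ring with $J^3=0$, because then $J\subseteq S_2$. We prove (see Theorems \ref{main} and \ref{GPGF}):\bigskip

\noindent\textbf{Theorem.}\textit{ Let $R$ satisfy $(\ast)$, let $M$ be any module, and let $n\geq 0$. If $\Ext^n_R(M,R)=0$ and $\Ext^{n+1}_R(M,F)=0$ for all free modules $F$, then $\Tor_n^R(I,M)=0$ for every injective right module $I$.\\[0.2cm]
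Consequently, an $R$-module is Gorenstein projective if, and only if, it is Gorenstein flat.}\bigskip

The same theorem bears on a second problem. Following Gedrich and Gruenberg \cite{GG}, let $\silp(R)$ be the supremum of the injective dimensions of projective modules, and $\spli(R)$ the supremum of the projective dimensions of injective modules. For rings with $R\cong R^{\op}$, the equality of these invariants has been proved under several coherence hypotheses; see \cite{DE} and the account in \cite[Section 1]{ZD2}. Without such a hypothesis we obtain (see Corollary \ref{silpspli}):\bigskip

\noindent\textbf{Corollary.}\textit{ If $R$ satisfies $(\ast)$ and $R\cong R^{\op}$, then $\silp(R)=\spli(R)$.}\bigskip

These are answers for one class of rings, and they fall short of a solution for all semiprimary rings. Our proof treats two socle layers of arbitrary size and needs a chain condition on the remaining quotient. It does not cover all semiprimary rings with $J^4=0$.

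Each of the next two sections ends with an example which illustrates the hypotheses.

\section{Vanishing of Ext and Tor}

In this section we read the elements of $\Tor$ as functionals on cochains, and we use this to prove the first part of the main result. We fix a divisible abelian group $D$ and put $R^{*}=\Hom_\Z(R,D)$. It is a right $R$-module by the rule $(\varphi r)(s)=\varphi(rs)$.

\begin{defns}
Let $P$ and $N$ be modules.
\begin{enumerate}
\item A family $(f_x)_{x\in X}$ in $\Hom_R(P,N)$ is summable if, for each $p\in P$, only finitely many $f_x(p)$ are nonzero. Its sum $\sum_x f_x$ is then defined pointwise.
\item An additive map $z:\Hom_R(P,N)\rightarrow D$ is continuous if there is a finitely generated submodule $K$ of $P$ such that $z(f)=0$ whenever $f(K)=0$.
\end{enumerate}
\end{defns}

Thus a summable family indexed by $X$ is the family of coordinates of a homomorphism $P\rightarrow N^{(X)}$. The first lemma says that continuity can be tested on such families. It is an elementary variant of Chase's lemma on maps from products to sums \cite{C}.

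\begin{lem}\label{chase}
Let $P$ be a direct sum of finitely generated modules. For an additive map $z:\Hom_R(P,N)\rightarrow D$, the following are equivalent:
\begin{enumerate}
\item $z$ is continuous;
\item For every summable family $(f_x)_{x\in X}$, only finitely many $z(f_x)$ are nonzero, and $z(\sum_x f_x)=\sum_x z(f_x)$.
\end{enumerate}
\end{lem}

\proof $(1)\Rightarrow(2)$. Let $K$ be as in the definition of continuity. Since $K$ is finitely generated, the set $X_0=\{x\mid f_x(K)\neq0\}$ is finite. We have $z(f_x)=0$ for $x\notin X_0$. The map $\sum_{x\in X}f_x-\sum_{x\in X_0}f_x$ vanishes on $K$, so $z$ sends it to $0$.\\[0.2cm]
$(2)\Rightarrow(1)$. Write $P=\bigoplus_{\alpha\in A}P_\alpha$ with each $P_\alpha$ finitely generated, and let $\pi_\alpha:P\rightarrow P$ be the projection onto $P_\alpha$. Let $B$ be the set of those $\alpha$ for which there is $g_\alpha\in\Hom_R(P,N)$ with $z(g_\alpha\pi_\alpha)\neq0$. The family $(g_\alpha\pi_\alpha)_{\alpha\in B}$ is summable, so $B$ is finite. Put $K=\bigoplus_{\alpha\in B}P_\alpha$. If $f(K)=0$, then $f$ is the sum of the summable family $(f\pi_\alpha)_{\alpha\notin B}$. Hence $z(f)=\sum_{\alpha\notin B}z(f\pi_\alpha)=0$.\cqfd\bigskip

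The link with tensor products is the usual evaluation map, which is also used in \cite{ET} and \cite{ZD} to pass from $\Ext$ to $\Tor$.

\begin{lem}\label{eval}
Let $P$ be a direct sum of finitely generated projective modules. The natural map
$$R^{*}\otimes_RP\longrightarrow\Hom_\Z(\Hom_R(P,R),D),\qquad \varphi\otimes p\longmapsto\big(f\mapsto\varphi(f(p))\big),$$
is injective, and its image is the group of continuous maps.
\end{lem}

\proof The map is bijective for $P=R$, hence for every finitely generated projective $P$. For $P=\bigoplus P_\alpha$, with each $P_\alpha$ finitely generated and projective, put $H_\alpha=\Hom_R(P_\alpha,R)$. The map then becomes the canonical injection
$$\bigoplus_\alpha\Hom_\Z(H_\alpha,D)\longrightarrow\Hom_\Z\Big(\prod_\alpha H_\alpha,D\Big).$$
Its image consists of the maps which depend on finitely many coordinates. These are the continuous maps, because a finitely generated submodule of $P$ lies in a finite subsum.\cqfd\bigskip

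We shall use two groups of classical facts.

First, a semiprimary ring is left and right perfect. Over such a ring, flat modules are projective, and projective modules are direct sums of finitely generated projective modules. Moreover, every module has a projective resolution $(P_i,\partial_i)$ with $\partial_{i+1}(P_{i+1})\subseteq JP_i$ for all $i\geq 0$ (see \cite[Sections 27 and 28]{AF}).

Second, a product of discrete Artinian modules is linearly compact in the product topology \cite{Ze}. In particular, a family of cosets of open submodules of such a product has a common point as soon as each of its finite subfamilies has one.

The next lemma is the only place where the chain condition in $(\ast)$ is needed.

\begin{lem}\label{compact}
Let $R$ satisfy $(\ast)$, and let $\partial:P'\rightarrow P$ be a homomorphism of projective modules with $\partial(P')\subseteq JP$. Let $z:\Hom_R(P,R)\rightarrow D$ be a continuous map such that $z(f)=0$ whenever $f\partial(P')\subseteq S_1$. Then there is a continuous map $y:\Hom_R(P',R)\rightarrow D$ with $z(f)=y(f\partial)$ for all $f$.
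\end{lem}

\proof Regard $H=\Hom_R(P,R)$ as a right $R$-module by $(fr)(p)=f(p)r$, and let $H_0$ be its submodule $\Hom_R(P,S_2)$. Write $P=\bigoplus_{\alpha\in A}P_\alpha$ with each $P_\alpha$ finitely generated. Since $P$ is projective,
$$H/H_0\cong\prod_{\alpha\in A}\Hom_R(P_\alpha,R/S_2).$$
Each factor is a direct summand of a finite power of $R/S_2$, so it is an Artinian right module. Therefore $H/H_0$ is linearly compact.

For a finitely generated submodule $L$ of $P'$, put
$$U_L=\{f\in H\mid f\partial(L)\subseteq S_1\}.$$
This is a submodule of $H$. It contains $H_0$, since for $f\in H_0$ we have $f\partial(L)\subseteq Jf(P)\subseteq JS_2\subseteq S_1$. As $\partial(L)$ lies in a finite subsum of $P$, the submodule $U_L/H_0$ is open. Note also that $U_{L+L'}=U_L\cap U_{L'}$. By hypothesis, $z$ vanishes on $U=\bigcap_LU_L$, and in particular on $H_0$.

Choose a finite subsum $K$ of $P$ such that $z(f)=0$ whenever $f(K)=0$, and let $\pi:P\rightarrow P$ be the projection onto $K$. Let
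$$\rho:H\longrightarrow\Hom_R(K,R/S_2)$$
be the natural map. Its kernel contains $H_0$ and is open modulo $H_0$. If $f\in\Ker\,\rho$, then $f\pi\in H_0$, and $f-f\pi$ vanishes on $K$. Hence $z$ vanishes on $\Ker\,\rho$.

The submodules $\rho(U_L)$ form a downward directed family in an Artinian module, so there is a least one, say $\rho(U_{L_0})$. We claim that $z$ vanishes on $U_{L_0}$. Let $f\in U_{L_0}$. For every $L$ we have $\rho(f)\in\rho(U_L)$, so the set
$$C_L=(f+\Ker\,\rho)\cap U_L$$
is nonempty. It is a coset of $\Ker\,\rho\cap U_L$, which contains $H_0$ and is open modulo $H_0$. Since $C_{L+L'}=C_L\cap C_{L'}$, linear compactness gives an element $g$ lying in every $C_L$. Then $g\in U$ and $f-g\in\Ker\,\rho$, so $z(f)=z(g)=0$. This proves the claim.

It follows that $z$ vanishes on the kernel of the map $H\rightarrow\Hom_R(L_0,R)$ which sends $f$ to $(f\partial)|_{L_0}$. As $D$ is an injective abelian group, there is an additive map $y_0:\Hom_R(L_0,R)\rightarrow D$ with $z(f)=y_0((f\partial)|_{L_0})$. The map $y$ defined by $y(h)=y_0(h|_{L_0})$ is continuous and has the required property.\cqfd\bigskip

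We can now prove the main result.

\begin{thm}\label{main}
Let $R$ satisfy $(\ast)$, let $M$ be a module, and let $n\geq0$. Assume that $\Ext_R^n(M,R)=0$ and that $\Ext_R^{n+1}(M,F)=0$ for every free module $F$. Then $\Tor^R_n(I,M)=0$ for every injective right module $I$.
\end{thm}

\proof Choose $D$ so that there is an embedding of abelian groups $\iota:I\rightarrow D$. The map $a\mapsto(r\mapsto\iota(ar))$ embeds $I$ in the right module $R^{*}$, and this embedding splits. So it is enough to prove that $\Tor_n^R(R^{*},M)=0$.

Take a projective resolution $(P_i,\partial_i)$ of $M$ with $\partial_{i+1}(P_{i+1})\subseteq JP_i$, where $P_{-1}=0$. Write $\partial$ for $\partial_{n+1}$. By Lemma \ref{eval}, a cycle of $R^{*}\otimes_RP_\bullet$ in degree $n$ is a continuous map
$$z:\Hom_R(P_n,R)\longrightarrow D$$
such that $z(h\partial_n)=0$ for all $h\in\Hom_R(P_{n-1},R)$. Such a cycle is a boundary exactly when $z(f)=y(f\partial)$ for some continuous map $y$ on $\Hom_R(P_{n+1},R)$. We fix a cycle $z$ and construct $y$.

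Since $\Ext^n_R(M,R)=0$, every $f$ with $f\partial=0$ has the form $h\partial_n$. Hence $z(f)$ depends only on $f\partial$.

Let $g\in\Hom_R(P_{n+1},S_1)$. Then $g\partial_{n+2}(P_{n+2})\subseteq JS_1=0$. Since $\Ext^{n+1}_R(M,R)=0$, we can write $g=f\partial$ with $f\in\Hom_R(P_n,R)$. The rule $w(g)=z(f)$ therefore gives a well defined additive map
$$w:\Hom_R(P_{n+1},S_1)\longrightarrow D.$$

We show that $w$ is continuous. Let $(g_x)_{x\in X}$ be a summable family in $\Hom_R(P_{n+1},S_1)$. It defines a homomorphism $P_{n+1}\rightarrow R^{(X)}$ which vanishes on the image of $\partial_{n+2}$. Since $\Ext_R^{n+1}(M,R^{(X)})=0$, this homomorphism factors through $\partial$. In other words, there is a \emph{summable} family $(f_x)_{x\in X}$ in $\Hom_R(P_n,R)$ with $g_x=f_x\partial$ for all $x$. By Lemma \ref{chase} applied to $z$, only finitely many of the elements $w(g_x)=z(f_x)$ are nonzero, and
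$$w\Big(\sum_xg_x\Big)=z\Big(\sum_xf_x\Big)=\sum_xz(f_x)=\sum_xw(g_x).$$
The other implication of Lemma \ref{chase} now shows that $w$ is continuous.

Thus there is a finitely generated submodule $L$ of $P_{n+1}$ such that $w$ vanishes on the kernel of the restriction map $\Hom_R(P_{n+1},S_1)\rightarrow\Hom_R(L,R)$. Since $D$ is injective, $w$ factors through this map. So $w$ extends to a continuous map $y_1:\Hom_R(P_{n+1},R)\rightarrow D$.

Put $z'(f)=z(f)-y_1(f\partial)$ for $f\in\Hom_R(P_n,R)$. The map $z'$ is continuous. If $f\partial(P_{n+1})\subseteq S_1$, then $y_1(f\partial)=w(f\partial)=z(f)$, so $z'(f)=0$. By Lemma \ref{compact}, there is a continuous map $y_2$ with $z'(f)=y_2(f\partial)$ for all $f$. Then $z(f)=(y_1+y_2)(f\partial)$, and $z$ is a boundary.\cqfd\bigskip

The following example shows that the assumption in degree $n+1$ cannot be omitted, even when $J^3=0$.

\begin{exmp}
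Let $k$ be a field and let $V=W=k^{(\mathbb N)}$. Consider the ring
$$R=\begin{pmatrix}k&0&0\\ V&k&0\\ k&W&k\end{pmatrix},$$
where the product $W\times V\rightarrow k$ is $(w,v)\mapsto\sum_iw_iv_i$. Let $e$ be the second diagonal idempotent and put $M=Re/Je$. Then:
\begin{enumerate}
\item $R$ is semiprimary with $J^3=0$, and $\Hom_R(M,R)=0$.
\item $I\otimes_RM\neq0$ for the injective right module $I=\Hom_k(R,k)$.
\end{enumerate}
\end{exmp}

\proof 1. The radical consists of the strictly lower triangular matrices, so $J^3=0$ and $Je=W$. A homomorphism $M\rightarrow R$ is given by an element of $eR=V\oplus ke$ which is annihilated on the left by $W$. Since the pairing is nondegenerate and $We\neq0$, this element is $0$.\\[0.2cm]
2. The group $I\otimes_RM$ is the quotient of $\Hom_k(eR,k)$ by the span of the functionals $r\mapsto\varphi(wr)$, where $\varphi\in I$ and $w\in W$. Each element of this span vanishes on all but finitely many standard basis vectors of $V$. A functional which takes the value $1$ on all of them therefore has a nonzero class.\cqfd

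\section{Gorenstein projective and Gorenstein flat modules}

In this section we apply Theorem \ref{main} to the two problems of the introduction. We begin with the periodic modules, for which the two $\Ext$ groups in that theorem are the same.

\begin{prop}\label{strong}
Let $R$ satisfy $(\ast)$, and let $0\rightarrow M\rightarrow P\rightarrow M\rightarrow0$ be an exact sequence with $P$ projective. If $\Ext^1_R(M,F)=0$ for all free modules $F$, then $\Tor_1^R(I,M)=0$ for all injective right modules $I$.\\[0.2cm]
In particular, every strongly Gorenstein projective $R$-module is strongly Gorenstein flat.
\end{prop}

\proof The sequence gives $\Ext^2_R(M,F)\cong\Ext^1_R(M,F)=0$, so Theorem \ref{main} applies with $n=1$. A strongly Gorenstein projective module $M$ satisfies these hypotheses. Splicing copies of the short exact sequence gives a periodic exact complex of projective modules, and the homology of its tensor product with $I$ is $\Tor_1^R(I,M)=0$ in every degree.\cqfd\bigskip

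For the converse direction and for the existence of precovers we use the following theorem of \v Saroch and \v S\v tov\'\i\v cek. A module is called projectively coresolved Gorenstein flat (PGF for short) if it is Gorenstein flat and the complex $\mathbf F$ of the definition can be chosen with projective terms.

\begin{thm}[\cite{SS}, Theorems 4.4 and 4.9]\label{SSthm}
Over any ring, every PGF module is Gorenstein projective, and the PGF modules form the left class of a complete hereditary cotorsion pair.
\end{thm}

\begin{thm}\label{GPGF}
Let $R$ satisfy $(\ast)$; for instance, let $R$ be semiprimary with $J^3=0$. For a module $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is Gorenstein projective;
\item $G$ is PGF;
\item $G$ is Gorenstein flat.
\end{enumerate}
\end{thm}

\proof Flat $R$-modules are projective, so (2) and (3) are equivalent. The implication $(2)\Rightarrow(1)$ is part of Theorem \ref{SSthm}.\\[0.2cm]
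$(1)\Rightarrow(2)$. Let $\mathbf P$ be a complex as in the definition of a Gorenstein projective module. Denote its modules of cycles by $Z_i$ for $i\in\Z$, with $Z_0=G$. We form the sum of all the shifts of $\mathbf P$, as in \cite[Theorem 2.7]{BM}. That is, we add the sequences $0\rightarrow Z_i\rightarrow P_i\rightarrow Z_{i-1}\rightarrow0$ to obtain
$$0\longrightarrow M\longrightarrow\bigoplus_{i\in\Z}P_i\longrightarrow M\longrightarrow0,\qquad\mbox{where } M=\bigoplus_{i\in\Z}Z_i.$$
For a free module $F$, the exactness of $\Hom_R(\mathbf P,F)$ gives
$$\Ext^1_R(M,F)\cong\prod_i\Ext^1_R(Z_i,F)=0.$$
By Proposition \ref{strong}, we have $\Tor_1^R(I,Z_i)=0$ for every $i$ and every injective right module $I$. These groups are the homology groups of $I\otimes_R\mathbf P$. Hence this complex is exact, and $G$ is PGF.\cqfd

\begin{cor}
If $R$ satisfies $(\ast)$, then the Gorenstein projective and Gorenstein flat dimensions of every $R$-module are equal, and every $R$-module has a special Gorenstein projective precover.
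\end{cor}

\proof By Theorem \ref{GPGF}, the two dimensions are defined by resolutions from the same class, namely the PGF modules. The precovers come from the complete cotorsion pair of Theorem \ref{SSthm}.\cqfd\bigskip

We turn to the invariants of Gedrich and Gruenberg. The inequality which Theorem \ref{main} supplies is the following.

\begin{prop}\label{ineq}
If $R$ satisfies $(\ast)$, then $\spli(R^{\op})\leq\silp(R)$.
\end{prop}

\proof We may assume that $\silp(R)=d<\infty$. Then $\Ext^{d+1}_R(M,F)$ and $\Ext^{d+2}_R(M,F)$ vanish for all modules $M$ and all free modules $F$. By Theorem \ref{main}, $\Tor_{d+1}^R(I,M)=0$ for all $M$ and all injective right modules $I$. So $I$ has flat dimension at most $d$. This is also its projective dimension, since $R$ is right perfect.\cqfd\bigskip

Dalezios and Emmanouil \cite[Corollary 22]{DE} proved, for any ring $A$, that if $\spli(A)$ is finite and the flat dimensions of the injective right $A$-modules are bounded, then $\silp(A)=\spli(A)$. Together with Proposition \ref{ineq} this gives:

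\begin{cor}\label{silpspli}
Assume that $R$ and $R^{\op}$ both satisfy $(\ast)$, as they do when $R$ is semiprimary with $J^3=0$. The following are equivalent:
\begin{enumerate}
\item $\silp(R)$ and $\silp(R^{\op})$ are finite;
\item $\spli(R)$ and $\spli(R^{\op})$ are finite.
\end{enumerate}
When they hold, the four numbers are equal. In particular, if $R$ satisfies $(\ast)$ and $R\cong R^{\op}$, then $\silp(R)=\spli(R)$.
\end{cor}

\proof Proposition \ref{ineq}, applied to $R$ and to $R^{\op}$, gives $(1)\Rightarrow(2)$. If (2) holds, the result of \cite{DE} gives $\silp(R)=\spli(R)$ and $\silp(R^{\op})=\spli(R^{\op})$. This proves (1). In that case
$$\spli(R^{\op})\leq\silp(R)=\spli(R)\leq\silp(R^{\op})=\spli(R^{\op}),$$
so the four numbers agree. If $R\cong R^{\op}$, it follows that $\silp(R)$ and $\spli(R)$ are either both infinite, or finite and equal.\cqfd

\begin{rems}\mbox{}
\begin{enumerate}
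\item In $(\ast)$, the word ``semiprimary'' cannot be weakened to the nilpotence of $J$. Indeed, \cite[Theorem D]{ZD} provides a simple Noetherian domain $A$ such that $R=A[u,v]/(u,v)^2$ has a Gorenstein projective module which is not Gorenstein flat. For this ring $J^2=0$, so $R/S_2=0$.
\item Lemma \ref{chase} applies to $w$ in the proof of Theorem \ref{main} because \emph{every} cochain with values in $S_1$ is a cocycle. This fails for $S_2$ in general, and it is the reason why we cannot repeat the argument along the socle series.
\end{enumerate}
\end{rems}

Finally, we exhibit rings satisfying $(\ast)$ which are large and not coherent, have arbitrarily long radical series, and carry Gorenstein projective modules that are not projective.

\begin{exmp}
Let $k$ be a field, let $m\geq2$, and let $\lambda$ be any infinite cardinal. Put
$$B=k[t,\,x_\alpha\ (\alpha<\lambda)]/(t^m,\ tx_\alpha,\ x_\alpha x_\beta\ (\alpha,\beta<\lambda))\qquad\mbox{and}\qquad R=B[\varepsilon]/(\varepsilon^2).$$
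\begin{enumerate}
\item $R$ is a local ring which satisfies $(\ast)$, with $J^m\neq0$ and $J^{m+1}=0$.
\item The annihilator of $\varepsilon x_0$ needs $\lambda$ generators. In particular, $R$ is not coherent.
\item The ideal $\varepsilon R$ is strongly Gorenstein projective and is not projective.
\end{enumerate}
\end{exmp}

\proof 1. The radical is generated by $\varepsilon$, $t$, and the $x_\alpha$, and the longest nonzero monomials have degree $m$. We have $Jx_\alpha=k\varepsilon x_\alpha$, so $J^2x_\alpha=0$ and $x_\alpha\in S_2$. Hence $R/S_2$ is a quotient of the Artinian ring $k[t,\varepsilon]/(t^m,\varepsilon^2)$.\\[0.2cm]
2. This annihilator is $J$, and $J/J^2$ has dimension $\lambda$ over $k$.\\[0.2cm]
3. On every projective module, the kernel of multiplication by $\varepsilon$ equals its image. So the complex $\cdots\stackrel{\varepsilon}{\rightarrow}R\stackrel{\varepsilon}{\rightarrow}R\stackrel{\varepsilon}{\rightarrow}\cdots$ is exact, and it remains exact under $\Hom_R(-,Q)$ for $Q$ projective. Its module of cycles $\varepsilon R$ is nonzero and is annihilated by $\varepsilon$. It is therefore not free, and since $R$ is local it is not projective.\cqfd

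\end{document}
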